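\documentclass[oneside,english]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gexp}{gexp}
\DeclareMathOperator{\curv}{curv}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\pitwo}{\frac{\pi}{2}}

\begin{document}
\title{Maximal Radius Rigidity by Hinge Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Inner Regularity Theorem of Grove and
Petersen and of their solution to the equality case in Lytchak's problem.
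Both concern Alexandrov spaces with $\curv\geq1$ and nonempty boundary.
The proof rests on one inequality, obtained by applying Toponogov
comparison and the concavity of the distance to the boundary to the
same hinge. It replaces the gradient curves, rigid triangles, and
parallel translation used in the original proof of inner regularity.
\end{abstract}

\maketitle

\section*{Introduction}

An Alexandrov space $X$ with $\curv X\geq1$ and nonempty boundary
has exactly one point farthest from $\partial X$, its \emph{soul}
$s$. All of $X$ lies within distance $\pitwo$ of $s$, so the radius
$\rad X=\min_{p}\max_{x}\abs{px}$ is at most $\pitwo$. Many spaces
attain this bound, among them spherical joins and some of their quotients.
Grove and Petersen \cite{GP2} showed that a round sphere splits off
whenever the soul of such a space is \emph{regular}, i.e., has Euclidean
tangent cone. The purpose of this paper is to give a simpler proof.

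\begin{thm*}[Inner Regularity]
Suppose that the Alexandrov space $X^{n}$ has $\curv\geq1$, nonempty
boundary, radius $\pitwo$, and a regular soul. Then there is an isometry
$X\cong\bbS^{k}(1)*S$ for some $k\geq0$ and some Alexandrov space
$S$ of dimension $n-k-1$ that has $\curv\geq1$, nonempty boundary,
and radius less than $\pitwo$.
\end{thm*}

Here a single point counts as a $0$-dimensional space with boundary,
so that the hemisphere $\bbS^{n-1}(1)*\{s\}$ is included.

The principal application is to Lytchak's problem. Petrunin
\cite[3.3.5]{Pe2} proved that $\vol\partial X\leq\vol\bbS^{n-1}(1)$.
Equality holds for the \emph{lenses} $L_{\alpha}^{n}=\bbS^{n-2}(1)*[0,\alpha]$,
and it was shown in \cite{GP2} that it holds for no other space.
We prove this as well.

\begin{thm*}[Maximal Volume]
Up to isometry, the lenses $L_{\alpha}^{n}$, $0<\alpha\leq\pi$,
are the only $n$-dimensional Alexandrov spaces with $\curv\geq1$
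whose boundary has the same volume as $\bbS^{n-1}(1)$.
\end{thm*}

We keep the overall plan of \cite{GP2}. One identifies the \emph{edge}
$E=\left\{ x\in X\mid\abs{xs}=\pitwo\right\}$ with a subset of the
space of directions at $s$, finds two antipodal points in it, and
uses induction on the dimension. The hard step is the identification.
In \cite{GP2} it is made by following the gradient curves of the
distance to the boundary from $E$ to $s$, spanning rigid triangles
\cite{GM} over geodesics in $E$, and using Petrunin's parallel translation
\cite{Pe1} to show that these triangles consist of gradient curves.
Deng and Kapovitch \cite[Section 4]{DK} indicate another route to
the Maximal Volume Theorem, through Lipschitz-volume rigidity for
the boundary. Their method is longer, but it applies to all radii
and lower curvature bounds.

We use instead the following inequality. If $c$ is a geodesic from
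$s$ to $e\in E$, then for every $y\in X$
\[
\cos\abs{y\,c(t)}\geq\frac{\sin\abs{y\,\partial X}}{\sin\abs{s\,\partial X}}\,\cos t+\cos\abs{ye}\,\sin t.
\]
Two applications of it give the identification, and a third gives
the antipodal points. As a result the Inner Regularity Theorem needs
only textbook comparison geometry and Perelman's concavity theorem,
both of which are also used in \cite{GP2}. For the Maximal Volume
Theorem we need in addition the volume estimate of Petrunin and
Deng--Kapovitch, and we include a short proof of it. The further
results of \cite{GP2}, on singular souls and on strictly convex boundaries,
are not treated here.

Section 1 lists the known facts that we use. Section 2 contains the
inequality and the identification of the edge. The two theorems are
proved in section 3.

\section{Preliminaries from Alexandrov Geometry}

Throughout, $X$ is an Alexandrov space of dimension $n\geq1$ with
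$\curv\geq1$ and $\partial X\neq\emptyset$. It is compact and has
diameter at most $\pi$. When $n=1$ it is an interval
$L_{\alpha}^{1}=[0,\alpha]$ with $0<\alpha\leq\pi$. Geodesics are
minimal and have unit speed. We write $T_{p}X$ for the tangent cone,
$S_{p}X$ for the space of directions, and $\overrightarrow{px}\in S_{p}X$
for the direction of a geodesic from $p$ to $x$. General references
are \cite{AKP,BBI,BGP}.

\subsection*{Comparison}

If geodesics from $x$ to $y$ and from $x$ to $z$ form the angle
$\theta$, then Toponogov's theorem gives
\begin{equation}
\cos\abs{yz}\geq\cos\abs{xy}\cos\abs{xz}+\sin\abs{xy}\sin\abs{xz}\cos\theta.\label{eq:hinge}
\end{equation}
It also shows that a geodesic of length $<\pi$ whose ends lie outside
an open ball of radius $\pitwo$ stays outside that ball. Geodesics
do not branch, so a proper subsegment of a geodesic is the only geodesic
between its ends. If the geodesic from $x$ to $p$ is unique and
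a geodesic $\gamma$ leaves $x$ at the angle $\theta$ to it, then
by first variation $\abs{p\,\gamma(\tau)}$ has right derivative $-\cos\theta$
at $\tau=0$.

\subsection*{Distance to the boundary}

Perelman \cite{Per} proved that $\abs{x\,\partial X}\leq\pitwo$ and
that $h(\tau)=\sin\abs{\gamma(\tau)\,\partial X}$ satisfies $\ddot{h}+h\leq0$
in the support sense along geodesics $\gamma$ in the interior of
$X$; see \cite[Theorem 3.3.1]{Pe2}. A geodesic $\gamma:[0,\ell]\rightarrow X$
that starts in the interior can meet $\partial X$ only at its far
end, as otherwise reflection would produce branching geodesics in
the double of $X$. For such $\gamma$ Sturm comparison gives
\begin{align}
h(\ell) & \leq h(0)\cos\ell+\dot{h}^{+}(0)\sin\ell,\label{eq:tangent}\\
h(t) & \geq h(0)\cos t+h(\ell)\sin t\qquad\text{when }0\leq t\leq\ell=\tfrac{\pi}{2}.\label{eq:chord}
\end{align}

\subsection*{Suspensions}

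Suppose that $n\geq2$ and that two points of $X$ are at distance
$\pi$. By the maximal diameter theorem $X$ is the spherical suspension
$\bbS^{0}(1)*Y$, where $Y$ is the set of points at distance $\pitwo$
from both. The space $Y$ has dimension $n-1$, $\curv\geq1$, and
nonempty boundary, and $\partial X$ is the suspension of $\partial Y$.
The formula for the suspension metric shows that
\begin{equation}
\abs{y\,\partial X}=\abs{y\,\partial Y}\quad\text{and}\quad T_{y}X=\bbR\times T_{y}Y\qquad\text{for }y\in Y.\label{eq:susp}
\end{equation}

\subsection*{Volume}

The remaining facts are used only for the Maximal Volume Theorem.
Let $n\geq2$. Volume means Hausdorff measure of the appropriate dimension.
Bishop's inequality says that $\vol S_{p}X\leq\vol\bbS^{n-1}(1)$,
with equality only when $p$ is regular. The boundary of an Alexandrov
space is covered, up to a null set, by almost isometric Euclidean
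charts, and its intrinsic and extrinsic volumes agree \cite[Section 3]{Fu}.
So for $X=\bbS^{0}(1)*Y$ we have the usual formula
$\vol\partial X=\vol\partial Y\cdot\int_{0}^{\pi}\sin^{n-2}t\,dt$,
that is,
\begin{equation}
\frac{\vol\partial X}{\vol\bbS^{n-1}(1)}=\frac{\vol\partial Y}{\vol\bbS^{n-2}(1)}.\label{eq:volsusp}
\end{equation}

The \emph{gradient exponential map} $\gexp_{p}$ is a $1$-Lipschitz
map to $X$ from the spherical cone
$\left\{ tv\mid v\in S_{p}X,\,0\leq t\leq\pitwo\right\}$.
For $0<\abs{px}\leq\pitwo$ the curve
\[
t\mapsto\gexp_{p}\left(t\,\overrightarrow{px}\right),\qquad\abs{px}\leq t\leq\tfrac{\pi}{2},
\]
is the \emph{radial curve} starting at $x$. It does not depend on
the choice of $\overrightarrow{px}$, and it stays in $\partial X$
if $x\in\partial X$. See \cite[Sections 3 and 4]{Pe2} and
\cite[Chapter 16]{AKP}.

Finally, $\partial X$ has a fundamental class in $H_{n-1}(\partial X;\bbZ_{2})$,
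namely the Mayer--Vietoris boundary of the fundamental class of the
double; see \cite[Lemma 1]{GP1} and \cite{Mi}. It is nonzero in the
local homology of $\partial X$ at each point that has a half-space
neighborhood in $X$, and these points are dense in $\partial X$.
Hence a map $\partial X\rightarrow\partial X$ that is homotopic to
the identity is onto.

\section{Structure of the edge}

In this section nothing is assumed about the radius of $X$ or the
regularity of $s$. Put
\[
f(x)=\frac{\sin\abs{x\,\partial X}}{\sin\abs{s\,\partial X}},\qquad
E=\left\{ x\in X\mid\abs{xs}=\tfrac{\pi}{2}\right\} .
\]
Then $0\leq f\leq f(s)=1$, and (\ref{eq:tangent}) and (\ref{eq:chord})
hold for $h=f\circ\gamma$. We begin with the standard argument that
bounds the radius (cf.\ \cite[3.3.5]{Pe2}) and record its equality
case.

\begin{lem}
\label{lem:touch}For all $x\in X$ we have $f(x)\leq\cos\abs{sx}$,
and in particular $\abs{sx}\leq\pitwo$. If $c$ is a geodesic from
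$s$ to a point of $E$, then $f(c(t))=\cos t$.
\end{lem}

\begin{proof}
Since $f$ is maximal at $s$, its initial derivative along a geodesic
from $s$ to $x$ is nonpositive. So (\ref{eq:tangent}) gives
$0\leq f(x)\leq\cos\abs{sx}$. Along $c$, (\ref{eq:chord}) gives
the opposite inequality $f(c(t))\geq\cos t$.
\end{proof}

Thus $\cos\abs{s\,\cdot\,}$ touches $f$ from above along $c$. This
bounds the derivative of $f$ in every direction that leaves $c$,
much as for Busemann functions in the proof of the splitting theorem.

\begin{lem}
\label{lem:key}If $c:\left[0,\pitwo\right]\rightarrow X$ is a geodesic
from $s$ to $e\in E$, then for all $y\in X$ and $t\in\left[0,\pitwo\right]$
\begin{equation}
\cos\abs{y\,c(t)}\geq f(y)\cos t+\cos\abs{ye}\sin t.\label{eq:key}
\end{equation}
\end{lem}

\begin{proof}
We may assume $t<\pitwo$. Take $u\in\left(t,\pitwo\right)$ with
$x=c(u)\neq y$. Let $\gamma:[0,\ell]\rightarrow X$ be a geodesic
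from $x$ to $y$, and let $\theta$ be the angle between $\gamma$
and the part of $c$ that leads back to $s$. That part is the only
geodesic from $x$ to $s$, so $\cos\abs{s\,\gamma(\tau)}$ has initial
derivative $\sin u\cos\theta$. By lemma \ref{lem:touch} this function
lies above $f\circ\gamma$, and both equal $\cos u>0$ at $\tau=0$.
Hence $x$ is an interior point and the initial derivative of $f\circ\gamma$
is at most $\sin u\cos\theta$. Now (\ref{eq:tangent}) and (\ref{eq:hinge})
give
\begin{align*}
f(y) & \leq\cos u\cos\ell+\sin u\sin\ell\cos\theta,\\
\cos\abs{y\,c(t)} & \geq\cos(u-t)\cos\ell+\sin(u-t)\sin\ell\cos\theta.
\end{align*}
Multiply the second line by $\sin u$ and subtract $\sin(u-t)$ times
the first. The terms with $\theta$ cancel, leaving
\[
\sin u\,\cos\abs{y\,c(t)}-\sin(u-t)\,f(y)\geq\sin t\,\cos\ell.
\]
As $u\rightarrow\pitwo$ we have $\ell\rightarrow\abs{ye}$, and (\ref{eq:key})
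follows.
\end{proof}

\begin{cor}
\label{cor:edge}Each $e\in E$ is joined to $s$ by exactly one geodesic,
and the map $E\rightarrow S_{s}X$, $e\mapsto\overrightarrow{se}$,
preserves distances.
\end{cor}

\begin{proof}
Let $c_{1},c_{2}$ be any geodesics from $s$ to $e_{1},e_{2}\in E$,
and let $\varphi$ be the angle between them. Apply (\ref{eq:key})
first to $c_{1}$ with $y=c_{2}(t)$, where $f(y)=\cos t$, and then
to $c_{2}$ with $y=e_{1}$:
\[
\cos\abs{c_{1}(t)\,c_{2}(t)}\geq\cos^{2}t+\cos\abs{e_{1}\,c_{2}(t)}\sin t
\geq\cos^{2}t+\cos\abs{e_{1}e_{2}}\sin^{2}t.
\]
So the spherical comparison angle at $s$ of the triple $s,c_{1}(t),c_{2}(t)$
is at most $\abs{e_{1}e_{2}}$. Letting $t\rightarrow0$ gives
$\varphi\leq\abs{e_{1}e_{2}}$, while (\ref{eq:hinge}) at $s$ gives
$\abs{e_{1}e_{2}}\leq\varphi$. The case $e_{1}=e_{2}$ proves uniqueness.
\end{proof}

\begin{rem}
This contains the isometry statement of \cite[Lemma 2.11]{GP2}, where
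only those geodesics from $E$ to $s$ that are gradient curves are
used and the existence of others is left open. Ge and Li \cite{GL}
obtained uniqueness when $\partial X$ is isometric to a projective
space.
\end{rem}

\section{Inner regularity and Lytchak's problem}

When the soul is regular, corollary \ref{cor:edge} places the edge
inside a round sphere. The next proposition combines the ideas of
\cite[Propositions 2.9(2) and 4.1]{GP2}, with (\ref{eq:key}) in
place of gradient curves.

\begin{prop}
\label{prop:antipodes}If $s$ is regular and $\rad X=\pitwo$, then
$E$ contains two points at distance $\pi$.
\end{prop}

\begin{proof}
The set $E$ is compact, and it is nonempty because $\rad X=\pitwo$.
By corollary \ref{cor:edge} it is isometric to
$E'=\left\{ \overrightarrow{se}\mid e\in E\right\} \subset\bbS^{n-1}(1)\subset\bbR^{n}$.

Suppose that all distances in $E$ are less than $\pi$. Since $E$
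is the complement of the open ball $B\left(s,\pitwo\right)$, it contains
every geodesic between two of its points. So $E'$ contains the minimal
arc between any two of its points, and the cone
$\left\{ \lambda v\mid\lambda>0,\,v\in E'\right\} \subset\bbR^{n}$
is convex. This cone therefore contains the compact convex hull of
$E'$. Write the point of the hull nearest the origin as
$\lambda\,\overrightarrow{se}$ with $\lambda>0$ and $e\in E$. Then
\[
\cos\abs{ye}=\left\langle \overrightarrow{sy},\overrightarrow{se}\right\rangle \geq\lambda>0\qquad\text{for all }y\in E,
\]
so the open ball $U=B\left(e,\pitwo\right)$ contains $E$.

Let $c$ be the geodesic from $s$ to $e$. By (\ref{eq:key}) we have
$U\subset B\left(c(t),\pitwo\right)$ for every $t>0$. The compact
set $X-U$ misses $E$, so it lies in $B\left(s,\pitwo\right)$ and
hence in $B\left(c(t),\pitwo\right)$ for small $t$. This gives
$\rad X<\pitwo$, a contradiction.
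\end{proof}

\begin{proof}[Proof of the Inner Regularity Theorem]
We use induction on $n$. For $n=1$ we have $X=[0,\pi]=\bbS^{0}(1)*\{s\}$.
For $n\geq2$, proposition \ref{prop:antipodes} shows that $X=\bbS^{0}(1)*Y$
with both suspension points in $E$, so $s\in Y$. By (\ref{eq:susp})
the point $s$ is the soul of $Y$ and is regular in $Y$. Lemma
\ref{lem:touch} gives $\rad Y\leq\pitwo$. If the inequality is strict,
take $k=0$ and $S=Y$. Otherwise $Y=\bbS^{j}(1)*S$ by induction,
with $S$ as in the theorem, and $X=\bbS^{j+1}(1)*S$.
\end{proof}

We turn to the volume of the boundary. The following estimate is due
to Petrunin \cite[3.3.5]{Pe2} for $p=s$ and $r=\pitwo$. The general
case is used in \cite{GP2} and proved by Deng and Kapovitch
\cite[Lemma 3.1]{DK}. Like theirs, the proof below moves along radial
curves inside $\partial X$.

\begin{prop}
\label{prop:vol}Let $n\geq2$. If $p$ is an interior point and
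$X=\bar{B}(p,r)$ with $r\leq\pitwo$, then
\[
\vol\partial X\leq\sin^{n-1}r\cdot\vol S_{p}X.
\]
\end{prop}

\begin{proof}
For $0\leq t\leq r$ define $H_{t}:\partial X\rightarrow\partial X$
by
\[
H_{t}(x)=\gexp_{p}\left(\max\left\{ t,\abs{px}\right\} \,\overrightarrow{px}\right).
\]
This is well defined by the properties of radial curves. It is continuous
in $(t,x)$, because when $x_{i}\rightarrow x$ every limit of the
directions $\overrightarrow{px_{i}}$ in the compact space $S_{p}X$
is the direction of a geodesic to $x$. Since $H_{0}$ is the identity,
$H_{r}$ is onto. Thus $\partial X$ lies in the image of the map
$S_{p}X\rightarrow X$, $v\mapsto\gexp_{p}(rv)$, which is
$(\sin r)$-Lipschitz.
\end{proof}

\begin{proof}[Proof of the Maximal Volume Theorem]
Since $L_{\alpha}^{n}=\bbS^{0}(1)*L_{\alpha}^{n-1}$, the lenses have
the stated boundary volume by (\ref{eq:volsusp}). For the converse
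we use induction on $n$. When $n=1$ every $X$ is a lens, so let
$n\geq2$ and $\vol\partial X=\vol\bbS^{n-1}(1)$.

Proposition \ref{prop:vol} with $p=s$ and $r=\pitwo$ gives equality
in Bishop's inequality, so $s$ is regular. If $\rad X<\pitwo$, then,
as interior points are dense, $X=\bar{B}(p,r)$ for some interior
point $p$ and some $r<\pitwo$. The same proposition would then give
$\vol\partial X<\vol\bbS^{n-1}(1)$. Hence $\rad X=\pitwo$.

Proposition \ref{prop:antipodes} now shows that $X=\bbS^{0}(1)*Y$,
and $\vol\partial Y=\vol\bbS^{n-2}(1)$ by (\ref{eq:volsusp}). By
induction $Y=L_{\alpha}^{n-1}$ for some $0<\alpha\leq\pi$, and therefore
$X=L_{\alpha}^{n}$.
\end{proof}

\begin{thebibliography}{BGP}

\bibitem[AKP]{AKP}S. Alexander, V. Kapovitch, and A. Petrunin,
\emph{Alexandrov geometry: foundations}, Grad. Stud. Math. 236, Amer.
Math. Soc., 2024.

\bibitem[BBI]{BBI}D. Burago, Yu. Burago, and S. Ivanov, \emph{A course
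in metric geometry}, Grad. Stud. Math. 33, Amer. Math. Soc., 2001.

\bibitem[BGP]{BGP}Yu. Burago, M. Gromov, and G. Perelman, \emph{A.
D. Alexandrov spaces with curvature bounded below}, Russian Math.
Surveys 47 (1992), no. 2, 1--58.

\bibitem[DK]{DK}Q. Deng and V. Kapovitch, \emph{Sharp bounds and
rigidity for volumes of boundaries of Alexandrov spaces}, arXiv:2308.14668.

\bibitem[Fu]{Fu}T. Fujioka, \emph{Regular points of extremal subsets
in Alexandrov spaces}, J. Math. Soc. Japan 74 (2022); arXiv:1905.05480.

\bibitem[GL]{GL}J. Ge and R. Li, \emph{Rigidity for positively curved
Alexandrov spaces with boundary}, arXiv:1811.04257.

\bibitem[GM]{GM}K. Grove and S. Markvorsen, \emph{New extremal problems
for the Riemannian recognition program via Alexandrov geometry}, J.
Amer. Math. Soc. 8 (1995), 1--28.

\bibitem[GP1]{GP1}K. Grove and P. Petersen, \emph{A radius sphere
theorem}, Invent. Math. 112 (1993), 577--583.

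\bibitem[GP2]{GP2}K. Grove and P. Petersen, \emph{Alexandrov spaces
with maximal radius}, Geom. Topol. 26 (2022), 1635--1668. References
are to the version arXiv:1805.10221.

\bibitem[Mi]{Mi}A. Mitsuishi, \emph{Orientability and fundamental
classes of Alexandrov spaces with applications}, arXiv:1610.08024.

\bibitem[Per]{Per}G. Perelman, \emph{Alexandrov's spaces with curvatures
bounded from below II}, preprint, 1991.

\bibitem[Pe1]{Pe1}A. Petrunin, \emph{Parallel transportation for
Alexandrov space with curvature bounded below}, Geom. Funct. Anal.
8 (1998), 123--148.

\bibitem[Pe2]{Pe2}A. Petrunin, \emph{Semiconcave functions in Alexandrov's
geometry}, Surveys in Differential Geometry XI, International Press,
2007, 137--201.

\end{thebibliography}

\end{document}
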